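\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\prt}{\Pi^0_1\text{-}\mathsf{RT}^1}
\newcommand{\isig}{\mathsf{I}\Sigma^0}
\newcommand{\bsig}{\mathsf{B}\Sigma^0}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
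\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\mk}{\operatorname{mk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nsum}{\mathop{\#}}

\title{On the logical strength of partial solutions with arbitrarily many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much compactness is contained in Ramsey's theorem for pairs and two colors, $\rt^2_2$. For each fixed $k$, it proves the principle $\rwkl_k$ that every infinite $k$-branching tree has an infinite monochromatic partial path. We build a model of $\rt^2_2$ and weak weak K\"onig's lemma in which $\rwkl_k$ holds only for standard $k$. This answers a question of Bienvenu, Patey, and Shafer. The model refutes a much weaker statement: whenever finitely many $\Pi^0_1$ sets cover $\Nb$, one of them has an infinite subset. That statement follows from $\Sigma^0_2$ induction, and also from weak K\"onig's lemma with $\Sigma^0_2$ bounding. Our result therefore strengthens both Liu's theorem that $\rt^2_2$ does not prove weak K\"onig's lemma and the theorem of Chong, Slaman, and Yang that $\rt^2_2$ does not prove $\Sigma^0_2$ induction.
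\end{abstract}

\maketitle

\section{Introduction}

This work concerns the question \emph{which infinite partial solutions can be found using Ramsey's theorem for pairs?} Consider an infinite tree $T \subseteq k^{<\Nb}$. A complete solution to $T$ is a path. An infinite partial solution is an infinite set $H$ and a color $a<k$ such that $T$ has arbitrarily long strings taking the value $a$ at all their positions in $H$. The principle $\rwkl_k$ says that partial solutions always exist. Flood~\cite{Flood} introduced the case $k=2$ and derived it from the stable form $\srt^2_2$ of $\rt^2_2$. Bienvenu, Patey, and Shafer~\cite{BPS} showed that the principles $\rwkl_k$ for fixed $k \geq 2$ are all equivalent. They also observed that these principles can replace weak K\"onig's lemma ($\wkl$) in the usual constructions of homogeneous sets.

Their proof of $\rwkl_k$ applies $\rwkl_2$ about $\log k$ times, so it does not yield the single sentence $\forall k\,\rwkl_k$. That sentence follows from $\wkl$ together with the bounding scheme $\bsig_2$, and $\srt^2_2$ proves both $\rwkl_2$ and $\bsig_2$. Bienvenu, Patey, and Shafer asked whether $\srt^2_2$ proves $\forall k\,\rwkl_k$. We show that even $\rt^2_2$ does not. More precisely, there is a model of $\rt^2_2$ in which $\rwkl_k$ fails for every nonstandard $k$ (Theorem~\ref{thm-main}). The model also satisfies weak weak K\"onig's lemma and every true first-order sentence.

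The trees that we use are very simple: they constrain each position separately. What fails is thus a pigeonhole principle, which we call $\prt$:
\begin{center}
\emph{if finitely many $\Pi^0_1$ sets cover $\Nb$, then one of them has an infinite subset.}
\end{center}
There are two natural proofs of $\prt$. One uses compactness to refine the cover to a partition. The other uses the induction scheme $\isig_2$ to pass to points that lie in as few of the sets as possible. Two of the main theorems about $\rt^2_2$ say that it supplies neither tool. Liu~\cite{Liu12} proved that $\rt^2_2$ does not imply $\wkl$, and Chong, Slaman, and Yang~\cite{CSY17} proved that it does not imply $\isig_2$. Our theorem shows that $\rt^2_2$ does not imply even this weak common consequence of the two. In particular, $\rt^2_2$ does not prove the disjunction $\wkl \vee \isig_2$ (Corollary~\ref{cor-both}). Our proof assumes neither of the earlier theorems.

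The known separations do not give this result. Liu's model is an $\omega$-model, so it satisfies $\isig_2$ and hence $\prt$. The theorem of Chong, Slaman, and Yang has been sharpened to conservation results by Patey and Yokoyama~\cite{PY}, by Le Hou\'erou, Patey, and Yokoyama~\cite{LPY}, and recently by Hwang~\cite{Hwang}, who proved that $\rt^2_2$ is $\Pi^1_1$-conservative over $\bsig_2$. But $\prt$ is a $\Pi^1_2$ statement with the same $\Pi^1_1$ consequences as $\bsig_2$, and the models of~\cite{PY,LPY} satisfy $\wkl$ and hence $\prt$.

Our proof draws on this earlier work. The crossing of partitions in Lemma~\ref{lem-cross} is Liu's idea, and the property that we preserve is modeled on his avoidance of constant-bound enumerations~\cite{Liu15}. The tree in Lemma~\ref{lem-seetapun} iterates Seetapun's argument~\cite{SS} in the manner of~\cite{CSY14,CSY17}, and the idea of working in a saturated model with a cofinal $\omega$-sequence also comes from~\cite{CSY14}. We treat blocks of requirements by natural sums of ordinals, as in~\cite{LPY}. Corduan, Groszek, and Mileti~\cite{CGM} earlier used blocks of requirements to build a hard instance with nonstandardly many colors. The new point is that Liu's argument can be combined with blocking. Each crossing multiplies the number of parts of a forcing condition, and a nonstandard number of parts would be enough to solve our instance. We show that one crossing serves an entire nonstandard block of requirements, so the number of parts stays standard.

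The paper is organized as follows. Section~\ref{sec-background} recalls the background. Section~\ref{sec-covers} introduces $\prt$ and states the main theorem. Section~\ref{sec-models} describes the first-order structure in which we work, and Section~\ref{sec-instance} adds a hard instance of $\prt$ to it. Section~\ref{sec-preservation} solves instances of $\rwkl$, $\rt^2_2$, and weak weak K\"onig's lemma without solving the hard instance. Section~\ref{sec-nonimp} assembles the model.

\subsection{Basic notation}
We write $\omega$ for the standard natural numbers and $\Nb$ for the numbers of an arbitrary model. A number $k$ is identified with $\{0,\dots,k-1\}$. For a tree $T$, the set of its strings of length $s$ is $T^s$. For a set $A$ of binary strings of length $s$, its measure is $\mu(A)=2^{-s}|A|$. For sets of numbers, $\sigma<\rho$ means that every member of $\sigma$ is below every member of $\rho$, and $\sigma \sqsubseteq \tau$ means that $\sigma$ is an initial segment of $\tau$. Parts of a partition may be empty.

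\section{Reverse mathematics background}\label{sec-background}

We refer to~\cite{Simpson} for second-order arithmetic and to~\cite{HP} for fragments of arithmetic.

\subsection{Induction, compactness, and Ramsey's theorem}
The base theory $\rca$ consists of the basic axioms, $\Delta^0_1$ comprehension, and $\isig_1$. The schemes $\isig_n$ of induction and $\bsig_n$ of bounding allow set parameters. We use the following standard facts. The scheme $\isig_n$ is equivalent to the least number principle for $\Sigma^0_n$ formulas and to that for $\Pi^0_n$ formulas. It implies $\bsig_n$, and it implies that every bounded $\Sigma^0_n$ set is coded. The scheme $\bsig_2$ is equivalent to bounding for $\Pi^0_1$ formulas.

The principle $\wkl$ says that every infinite binary tree has a path. A binary tree $T$ has \emph{positive measure} if there is a rational $\delta>0$ with $\mu(T^s)\geq\delta$ for all $s$. Weak weak K\"onig's lemma, $\wwkl$, is $\wkl$ for such trees. The principle $\rt^2_2$ says that every $f\colon[\Nb]^2\to2$ is constant on the pairs from some infinite set, called \emph{homogeneous}. Its restriction to colorings for which every $\lim_y f(x,y)$ exists is $\srt^2_2$. The principle $\rt^1$ says that every function from $\Nb$ to some $k$ is constant on an infinite set. Hirst~\cite{Hirst} proved over $\rca$ that $\rt^1$ is equivalent to $\bsig_2$ and follows from $\rt^2_2$.

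\subsection{Ramsey-type weak K\"onig's lemma}
\begin{definition}
$\rwkl_k$ is the statement ``for every infinite tree $T\subseteq k^{<\Nb}$ there are an infinite set $H$ and an $a<k$ such that, for every $s$, some $\sigma\in T^s$ has $\sigma(x)=a$ for all $x\in H$ below $s$.''
\end{definition}

In~\cite{BPS} the color $a$ may depend on $\sigma$. The two versions are equivalent by $\bsig_1$.

\begin{theorem}[\cite{Flood,BPS}]\label{thm-known}
For every $k\in\omega$, $\rca\vdash\srt^2_2\to\rwkl_k$. Moreover, $\rca+\wkl+\bsig_2\vdash\forall k\,\rwkl_k$.
\end{theorem}

\section{A pigeonhole principle for $\Pi^0_1$ covers}\label{sec-covers}

A uniformly $\Pi^0_1$ sequence $(C_a)_{a<k}$ is given by sets $C_a[s]$ that decrease with $s$, where $x\in C_a$ abbreviates $\forall s\,(x\in C_a[s])$. The $C_a$ need not exist as sets.

\begin{definition}
$\prt_k$ is the statement ``if $(C_a)_{a<k}$ is uniformly $\Pi^0_1$ and every number belongs to some $C_a$, then some $C_a$ has an infinite subset.'' $\prt$ is the statement $\forall k\,\prt_k$.
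\end{definition}

Clearly $\prt$ implies $\rt^1$, and $\prt_k$ implies $\prt_j$ for $j\leq k$.

\begin{proposition}\label{prop-upper}
$\rca$ proves the following.
\begin{itemize}
\item[(i)] $\forall k\,(\rwkl_k\to\prt_k)$.
\item[(ii)] $\isig_2\to\prt$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), let $T=\{\sigma\in k^{<\Nb}:(\forall x<|\sigma|)(x\in C_{\sigma(x)}[|\sigma|])\}$. This is an infinite tree. If $H$ and $a$ are given by $\rwkl_k$, then $H\subseteq C_a$.

For (ii), consider for each $n$ the $\Sigma^0_1$ set of those $x$ that, for some $s$, belong to $C_a[s]$ for at most $n$ values of $a$. It is empty for $n=0$ and unbounded for $n=k$. By $\isig_2$ there is a least $n$ for which it is unbounded. Take an infinite subset $X$ of the set for $n$ that is disjoint from the set for $n-1$. For $x\in X$ we can compute the least $a$ with $x\in C_a$, by waiting until only $n$ values remain. Apply $\rt^1$ to this function.
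\end{proof}

\begin{theorem}\label{thm-main}
There is a countable model $(M^*,\Sc)$ of $\rca+\rt^2_2+\wwkl$ such that $M^*$ is a proper elementary extension of the standard model of arithmetic, and the following are equivalent for every $k\in M^*$:
\begin{itemize}
\item[(i)] $k$ is standard;
\item[(ii)] $(M^*,\Sc)\vDash\rwkl_k$;
\item[(iii)] $(M^*,\Sc)\vDash\prt_k$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm-known} and Proposition~\ref{prop-upper} give (i)$\to$(ii)$\to$(iii) in every model of $\rca+\rt^2_2$. Our task is to make $\prt_k$ fail for all nonstandard $k$.

\section{Short saturated models}\label{sec-models}

\subsection{The first-order part}
Fix an $\aleph_1$-saturated elementary extension $N$ of the standard model and a nonstandard $c\in N$. Let $M$ be the set of $x\in N$ such that $x\leq g(c)$ for some function $g$ definable without parameters. Then $M\prec N$ by the Tarski--Vaught test, because the least witnesses to a formula with parameters below $g(c)$ are bounded by another definable function of $c$. There are only countably many definable functions, so $M$ has an increasing cofinal sequence
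\[
b_0<b_1<b_2<\cdots
\]
indexed by $\omega$. By saturation, $M$ is a proper initial segment of $N$.

From now on, \emph{finite} means coded in $M$ and \emph{infinite} means unbounded in $M$. Our constructions have $\omega$ steps and take place outside $M$. A set $Z\subseteq M$ is \emph{amenable} if $Z\cap[0,b]$ is finite for every $b\in M$. A set is \emph{$Z$-computable} or \emph{$Z$-r.e.}\ if it is $\Delta^0_1$ or $\Sigma^0_1$ in $(M,Z)$, with parameters.

\begin{lemma}\label{lem-saturation}{\ }
\begin{itemize}
\item[(i)] If $d_t\in M$ is nonstandard for each $t\in\omega$, then some nonstandard $d$ is below every $d_t$.
\item[(ii)] If $Z$ is amenable, then $(M,Z)$ satisfies $\Delta^0_0$ induction and $\bsig_1$.
\item[(iii)] If $Z$ is amenable and $(M,Z)\vDash\isig_1$, then $(M,Z)\vDash\bsig_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is an instance of saturation. For (ii), saturation gives a set coded in $N$ that agrees with $Z$ below every $b_t$. So a $\Delta^0_0$ formula $\theta$ of $(M,Z)$ agrees on $M$ with a formula of $N$, and $\Delta^0_0$ induction follows. Suppose that $(\forall x<a)\exists y\,\theta(x,y)$ holds in $(M,Z)$. In $N$, every $b\notin M$ bounds witnesses for all $x<a$. Since $N\setminus M$ has no least element, the least such bound is in $M$.

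For (iii), let $\theta(x,y)$ be $\Pi^0_1$ in $(M,Z)$. By $\isig_1$, the set of pairs that it defines is amenable. Applying (ii) to this set gives bounding for $\theta$.
\end{proof}

We therefore only have to preserve $\isig_1$, and $\bsig_2$ will follow.

Let $Z$ be amenable and let $\sigma$ be finite. We write $W_e^{Z,\sigma}$ for the set enumerated by the $e$th machine with oracles $Z$ and $\sigma$, counting only computations whose queries to $\sigma$ are at most $\max\sigma$. If $\sigma$ is empty, no such queries are allowed. The finite part enumerated by stage $s$ is $W_{e,s}^{Z,\sigma}$. These sets increase with $s$ and along $\sqsubseteq$. If $H$ is infinite and amenable, then the $(Z\oplus H)$-r.e.\ sets are exactly the sets
\[
W_e^{Z,H}=\bigcup\{W_e^{Z,\sigma}:\sigma\sqsubseteq H\text{ is finite}\},\qquad e\in M.
\]
Machines may enumerate finite objects of any kind.

\subsection{Tame sets}
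An \emph{ordinal} is a notation in $M$ for an ordinal below $\varepsilon_0$. We write $\bw$ for the notation for the first infinite ordinal, and we regard members of $M$ as the finite ordinals. The natural sum $\#$ is strictly increasing in each argument. If finitely many ordinals $\beta_j$ are below $\beta$, then $\nsum_j\bw^{\beta_j}<\bw^\beta$. Let $\alpha_0=\bw$ and $\alpha_{b+1}=\bw^{\alpha_b}$. Every ordinal is below some $\alpha_b$.

\begin{definition}
A set $Z\subseteq M$ is \emph{tame} if it is amenable and every nonempty $Z$-r.e.\ set of ordinals has a least element.
\end{definition}

The empty set is tame because $M$ satisfies true arithmetic. If $Z$ is tame, then $(M,Z)$ satisfies the $\Sigma^0_1$ least number principle. Hence it satisfies $\isig_1$ and, by Lemma~\ref{lem-saturation}, $\bsig_2$. Also, every non-increasing $Z$-computable function from $M$ to the ordinals is eventually constant.

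Fix a tame $Z$. For $b,s\in M$ and finite $\sigma$, define the \emph{rank}
\[
r_b(\sigma,s)=\nsum_{e<b}\ \min\bigl(\{\alpha_b\}\cup\{\gamma\in W_{e,s}^{Z,\sigma}:\gamma\text{ is an ordinal}\}\bigr).
\]
This is a $Z$-computable function. Each summand is non-increasing in $s$ and along $\sqsubseteq$.

\begin{definition}
Let $\Dc$ be a collection of finite sets $\rho>\sigma$. We say that $\sigma$ is \emph{$b$-settled on $\Dc$} if, whenever $e<b$, $\rho\in\Dc$, and $\gamma<\alpha_b$ is an ordinal in $W_e^{Z,\sigma\cup\rho}$, there is an ordinal $\leq\gamma$ in $W_e^{Z,\sigma}$.
\end{definition}

\begin{lemma}\label{lem-settled}{\ }
\begin{itemize}
\item[(i)] If there is an $s_0$ such that $r_b(\sigma\cup\rho,s)\geq r_b(\sigma,s_0)$ for all $\rho\in\Dc$ and all $s$, then $\sigma$ is $b$-settled on $\Dc$.
\item[(ii)] For every $x$ and all sufficiently large $b$, the following holds. If $\sigma$ is $b$-settled on $\Dc$, and $\{y\}\in\Dc$ for some $y>x$, then $\sigma$ has a member above $x$.
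\item[(iii)] Let $H$ be infinite and amenable. Suppose that for arbitrarily large $b$, some finite $\sigma\sqsubseteq H$ is $b$-settled on the collection of finite $\rho>\sigma$ with $\sigma\cup\rho\sqsubseteq H$. Then $Z\oplus H$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $s\geq s_0$. Each summand of $r_b(\sigma\cup\rho,s)$ is at most the corresponding summand of $r_b(\sigma,s_0)$, so by the hypothesis they are equal.

For (ii), take $b$ above the index of a machine that enumerates the ordinal $0$ when it finds a member above $x$ in its second oracle.

For (iii), let $\gamma_0$ be an ordinal in $W_e^{Z,H}$. Choose $b>e$ with $\gamma_0<\alpha_b$ and a corresponding $\sigma$. For every ordinal $\gamma\leq\gamma_0$ in $W_e^{Z,H}$, there is an ordinal $\leq\gamma$ in $W_e^{Z,\sigma}$. The latter set has a least ordinal because $Z$ is tame, and this is also the least ordinal in $W_e^{Z,H}$.
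\end{proof}

\section{A cover with no partial solution}\label{sec-instance}

A \emph{mark} is a triple $(n,x,v)$ with $v\leq n$. We read it as ``$x$ has value $v$ at level $n$.'' A set of marks is \emph{consistent} if it gives each $x$ at most one value at each level. Fix a computable coding in which each $y\in M$ codes a finite set of marks and each finite set of marks has arbitrarily large codes. For $A\subseteq M$, let $\mk(A)$ be the union of the sets coded by the members of $A$.

We will build a set $G$ with $\mk(G)$ consistent whose marks are hard to predict, even when a standard number of values may be proposed at each level.

\begin{definition}
A \emph{guess} is a pair $(R,F)$, where $R$ is a nonempty finite set of numbers and $F$ is a finite set of pairs. It is an \emph{$m$-guess} if for each $n$ there are at most $m$ values $v$ with $(n,v)\in F$. It \emph{fails at level $n$} if there is a $v$ such that $(n,v)\notin F$ and $(n,x,v)\in\mk(G)$ for all $x\in R$. A set of guesses is \emph{unbounded} if $\min R$ takes arbitrarily large values on it.
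\end{definition}

\begin{definition}
A set $Z$ is \emph{good} if it is tame, it computes $G$, and for every standard $m$, every unbounded $Z$-r.e.\ set of $m$-guesses contains a guess that fails at a standard level.
\end{definition}

\begin{proposition}\label{prop-ground}
There is an infinite $G\subseteq M$ such that $\mk(G)$ is consistent and $G$ is good.
\end{proposition}

\begin{proof}
We use ranks relative to $Z=\emptyset$. We build finite sets $\emptyset=\sigma_0\sqsubseteq\sigma_1\sqsubseteq\cdots$, indexed by $\omega$, and let $G$ be their union.

Given $\sigma_t$, call a finite $\tau\sqsupseteq\sigma_t$ \emph{$t$-admissible} if it has a member above $b_t$, the set $\mk(\tau)$ is consistent, and $\mk(\tau)\setminus\mk(\sigma_t)$ has no marks at levels below $t$. Let $u_t(\tau)$ be the number of $e<b_t$ such that no guess in $W_e^{\emptyset,\tau}$ fails at level $t$, with $\mk(\tau)$ in place of $\mk(G)$. Choose a $t$-admissible $\tau$ and a stage $s$ that minimize
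\[
r_{b_t}(\tau,s)\mathbin{\#}u_t(\tau),
\]
and let $\sigma_{t+1}=\tau$. A minimum exists because $M$ satisfies true arithmetic. Neither summand increases when $\tau$ is extended or $s$ grows. Hence neither can be lowered by a $t$-admissible extension of $\sigma_{t+1}$.

Every finite $\tau$ with $\sigma_{t+1}\sqsubseteq\tau\sqsubseteq G$ is $t$-admissible. So $G$ is tame by Lemma~\ref{lem-settled}(i) and~(iii).

Let $W_e^{\emptyset,G}$ be an unbounded set of $m$-guesses, where $m$ is standard. Choose $t\geq m$ with $b_t>e$. All marks of $G$ at level $t$ are in the finite set $\mk(\sigma_{t+1})$. So there is an $(R,F)\in W_e^{\emptyset,G}$ such that no member of $R$ has a value at level $t$. Let it be enumerated from $\tau$, where $\sigma_{t+1}\sqsubseteq\tau\sqsubseteq G$. Choose $v\leq t$ with $(t,v)\notin F$, and append to $\tau$ a code for $\{(t,x,v):x\in R\}$. The result is $t$-admissible, and it makes $(R,F)$ fail at level $t$. Since $u_t$ cannot be lowered, some guess in $W_e^{\emptyset,\sigma_{t+1}}$ already fails at level $t$.
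\end{proof}

Fix such a $G$. For $d\in M$, consider the $d!$ finite functions $a$ with domain $d$ such that $a(n)\leq n$ for all $n<d$. For each of them, let
\[
C^d_a=\{x:\text{every }(n,x,v)\in\mk(G)\text{ with }n<d\text{ has }v=a(n)\}.
\]
These sets are uniformly $\Pi^0_1$ in $G$.

\begin{lemma}\label{lem-hard}
For every $d$, the sets $C^d_a$ cover $M$. If $d$ is nonstandard, then no good set computes an infinite subset of any $C^d_a$.
\end{lemma}

\begin{proof}
Given $x$, its values at levels below $d$ form a finite partial function, by $\isig_1$ and consistency. Extend this function to some $a$. Then $x\in C^d_a$.

Suppose that $Z$ computes an infinite $H\subseteq C^d_a$. Let $F$ be the graph of $a$. Then $\{(\{x\},F):x\in H\}$ is an unbounded $Z$-r.e.\ set of $1$-guesses, none of which fails at a level below $d$. If $d$ is nonstandard, then $Z$ is not good.
\end{proof}

\section{Preserving goodness}\label{sec-preservation}

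Throughout this section $Z$ is good, and ranks and settledness are relative to $Z$. The marks of $G$ are $Z$-r.e. So from $e$ we can compute an index $e^*$ such that, for all finite $\sigma$,
\[
W_{e^*}^{Z,\sigma}=\{n:\text{some guess in }W_e^{Z,\sigma}\text{ fails at level }n\}.
\]
For each $b$, fix $b^*\geq b$ such that $e^*<b^*$ for all $e<b$. Let $\lambda(\sigma,e)$ be the least member of $W_{e^*}^{Z,\sigma}$, or $\infty$ if there is none. By $\isig_1$, for fixed $\sigma$ the restriction of $\lambda(\sigma,\cdot)$ to $b$ is a finite function. The definition of settledness gives the following.
\begin{quote}
$(\star)$ If $\sigma$ is $b^*$-settled on $\Dc$, $e<b$, $\rho\in\Dc$, and some guess in $W_e^{Z,\sigma\cup\rho}$ fails at level $n$, then $\lambda(\sigma,e)\leq n$.
\end{quote}

\subsection{Ramsey-type compactness}
A \emph{family} is a collection $\Dc$ of finite sets that is closed under subsets and $\Pi^0_1$ in $Z$. We write $\Dc[s]$ for the collection of finite sets none of whose subsets has been rejected by stage $s$.

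Let $p$ be standard and let $X$ be $Z$-computable. Families $\Dc_0,\dots,\Dc_{p-1}$ \emph{cover} $X$ if every finite subset of $X$ has a partition $(D_q)_{q<p}$ with $D_q\in\Dc_q$ for all $q$. An \emph{$s$-partition} is a partition $(D_q)_{q<p}$ of $X\cap[0,s]$ with $D_q\in\Dc_q[s]$ for all $q$. By $\bsig_1$, the families cover $X$ if and only if there is an $s$-partition for every $s$.

The next proposition includes the preservation of goodness by $\rwkl_p$ for standard $p$.

\begin{proposition}\label{prop-rwkl}
Let $Z$ be good, let $X$ be infinite and $Z$-computable, and let a standard number of families cover $X$. Then there is an infinite $H\subseteq X$ such that $Z\oplus H$ is good and one of the families contains every finite subset of $H$.
\end{proposition}

Write $X_\ell=\{x\in X:x>\ell\}$. A \emph{condition} consists of an $\ell\in M$ and a standard number of \emph{parts} $(\sigma_q,\Dc_q)$, $q<p$. Here $\sigma_q\subseteq X\cap[0,\ell]$ is finite, and the $\Dc_q$ are families of subsets of $X_\ell$ that cover $X_\ell$. In particular, each $\Dc_q$ contains $\emptyset$. A part $(\tau,\Ec)$ \emph{refines} $(\sigma,\Dc)$ if $\sigma\sqsubseteq\tau$ and $(\tau\setminus\sigma)\cup\rho\in\Dc$ for all $\rho\in\Ec$. This relation is transitive. A condition \emph{extends} another if each of its parts refines a designated part of the other. For a given condition, let $\Pc_s$ be the nonempty finite set of $s$-partitions of $X_\ell$.

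We first settle a block without increasing the number of parts.

\begin{lemma}\label{lem-settle}
For every $b$, every condition has an extension in each of whose parts $(\tau,\Ec)$ the set $\tau$ is $b$-settled on $\Ec$.
\end{lemma}

\begin{proof}
For $s\geq\ell$ and $P=(D_q)_{q<p}\in\Pc_s$, let
\[
\val_s(P)=\nsum_{q<p}\ \min_{\rho\subseteq D_q}r_b(\sigma_q\cup\rho,s).
\]
If $s\leq s'$, then every $P'\in\Pc_{s'}$ restricts to some $P\in\Pc_s$, and each summand of $\val_s(P)$ is at least the corresponding summand of $\val_{s'}(P')$. So the maximum of $\val_s$ on $\Pc_s$ is non-increasing in $s$. It therefore has a constant value $\beta$ for all $s$ from some $s_0\geq\ell$ on.

For $s\geq s_0$, consider the members of $\Pc_{s_0}$ that are restrictions of some $P\in\Pc_s$ with $\val_s(P)=\beta$. They form a nonempty set that shrinks as $s$ grows. By $\bsig_1$, some $P^0=(D^0_q)_{q<p}$ belongs to all of these sets. Choose $\rho_q\subseteq D^0_q$ attaining the minima in $\val_{s_0}(P^0)=\beta$. Put $\tau_q=\sigma_q\cup\rho_q$ and $\beta_q=r_b(\tau_q,s_0)$. Let $\Ec_q$ be the family of finite $\rho\subseteq X_{s_0}$ such that
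\[
\rho_q\cup\rho\in\Dc_q\quad\text{and}\quad r_b(\tau_q\cup\rho',s)\geq\beta_q\text{ for all }\rho'\subseteq\rho\text{ and all }s.
\]
Then $(\tau_q,\Ec_q)$ refines $(\sigma_q,\Dc_q)$, and $\tau_q$ is $b$-settled on $\Ec_q$ by Lemma~\ref{lem-settled}(i).

It remains to check that the $\Ec_q$ cover $X_{s_0}$. Given $s\geq s_0$, take $P=(D_q)_{q<p}\in\Pc_s$ that restricts to $P^0$ and has value $\beta$. Its $q$th summand is at most $\beta_q$, and the sum is $\nsum_q\beta_q$, so its $q$th summand equals $\beta_q$. Hence $D_q\cap X_{s_0}$ meets both requirements for membership in $\Ec_q$ through stage $s$. These sets form an $s$-partition of $X_{s_0}$.
\end{proof}

The next lemma is the heart of the proof. The number of new parts depends on $p$ and $m$, but not on the size $b$ of the block.

\begin{lemma}\label{lem-cross}
Let $m$ be standard, and take a condition in which each $\sigma_q$ is $b^*$-settled on $\Dc_q$. There are an $x\in M$ and an extension with the same finite sets $\sigma_q$ such that, for each of its parts $(\sigma,\Ec)$ and each $e<b$, one of the following holds:
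\begin{itemize}
\item[(i)] $\lambda(\sigma,e)$ is standard;
\item[(ii)] for no $\rho\in\Ec$ does $W_e^{Z,\sigma\cup\rho}$ contain an $m$-guess $(R,F)$ with $\min R>x$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $x$ and $d$, say that $\rho$ \emph{yields} $(R,F)$ \emph{on part $q$} if $(R,F)$ is an $m$-guess with $\min R>x$ that belongs to $W_e^{Z,\sigma_q\cup\rho}$ for some $e<b$ with $\lambda(\sigma_q,e)\geq d$. Let $\Dc_q^{x,d}$ be the family of $\rho\in\Dc_q$ no subset of which yields a guess on part $q$. Let $L_{x,d}$ be the list of families indexed by the pairs $(q,J)$, where $q<p$ and $J$ is an $(m+1)$-element subset of $\{0,\dots,pm\}$, whose entry at $(q,J)$ is $\Dc_q^{x,d}$. This list has standard length.

If $L_{x,d}$ covers $X_\ell$ for some $x$ and some standard $d$, then the parts $(\sigma_q,\Dc_q^{x,d})$, indexed by the pairs $(q,J)$, form the required extension. Suppose for a contradiction that there are no such $x$ and $d$.

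The statement ``$L_{x,d}$ does not cover $X_\ell$'' is $\Sigma^0_1$ in $Z$, and it remains true when $x$ or $d$ is decreased. For each $t\in\omega$ it holds for $x=b_t$ and all standard $d$. By $\isig_1$ it holds for $x=b_t$ and some nonstandard $d_t$. By Lemma~\ref{lem-saturation}(i), there is a nonstandard $d$ such that $L_{x,d}$ covers $X_\ell$ for no $x$. Fix this $d$.

Given $x$, search for a stage $s$ at which there is no $s$-partition of $X_\ell$ for $L_{x,d}$. Say that a guess \emph{belongs to} $P=(D_q)_{q<p}\in\Pc_s$ if, for some $q$, a subset of $D_q$ yields it on part $q$ by stage $s$. By the choice of $s$, some guess belongs to each $P\in\Pc_s$. Define:
\begin{itemize}
\item $R_x$ is the union of the sets $R$ over all guesses $(R,F)$ that belong to some $P\in\Pc_s$;
\item $F_x$ is the set of pairs $(n,v)$ with $v\leq n<d$ for which there is a $P\in\Pc_s$ such that $(n,v)\in F$ for every guess $(R,F)$ belonging to $P$.
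\end{itemize}

\begin{claim*}
$(R_x,F_x)$ is a $pm$-guess with $\min R_x>x$.
\end{claim*}

\begin{proof}
Clearly $R_x$ is nonempty and $\min R_x>x$. Suppose that $(n,v_j)\in F_x$ for distinct values $v_0,\dots,v_{pm}$, as witnessed by $P_0,\dots,P_{pm}\in\Pc_s$. Each $y\in X_\ell\cap[0,s]$ lies in the same part $q$ of at least $m+1$ of the $P_j$. Assign to $y$ the least pair $(q,J)$ such that $y$ lies in part $q$ of $P_j$ for all $j\in J$. This defines a partition $(D_{q,J})$, with $D_{q,J}\in\Dc_q[s]$ for all $(q,J)$. It is not an $s$-partition for $L_{x,d}$. So some subset of some $D_{q,J}$ yields a guess $(R,F)$ on part $q$ by stage $s$. This guess belongs to $P_j$ for every $j\in J$. Thus $(n,v_j)\in F$ for $m+1$ values of $j$, which is impossible for an $m$-guess.
\end{proof}

The guesses $(R_x,F_x)$ form an unbounded $Z$-r.e.\ set. Since $Z$ is good, one of them fails at a standard level $n$. Let $v$ witness the failure and let $s$ be the corresponding stage. Then $v\leq n<d$ and $(n,v)\notin F_x$.

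Take a partition $P=(D_q)_{q<p}$ of $X_\ell\cap[0,s]$ with $D_q\in\Dc_q$ for all $q$. It lies in $\Pc_s$, so some guess $(R,F)$ belonging to $P$ has $(n,v)\notin F$. As $R\subseteq R_x$, this guess fails at level $n$. It lies in $W_e^{Z,\sigma_q\cup\rho}$ for some $q$, some $\rho\in\Dc_q$, and some $e<b$ with $\lambda(\sigma_q,e)\geq d>n$. This contradicts $(\star)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rwkl}]
Start with $\ell=0$, empty sets $\sigma_q$, and the given families restricted to $X_0$. At step $t\in\omega$, apply Lemma~\ref{lem-settle} with $b_t^*$, and then apply Lemma~\ref{lem-cross} with $b_t$ and $m=t$.

Call a part \emph{alive} if its family contains $\{y\}$ for arbitrarily large $y$. Every condition has a part that is alive, because the number of parts is standard. If a part is alive, then so is any part that it refines. By K\"onig's lemma, applied outside $M$, we can choose a part $(\sigma^t,\Dc^t)$ of the condition produced at step $t$ so that each of these parts is alive and refines the previous one. Let $H=\bigcup_t\sigma^t$.

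The set $\sigma^t$ is $b_t^*$-settled on $\Dc^t$. By Lemma~\ref{lem-settled}(ii), $H$ is infinite, and therefore it is amenable. Every finite subset of $H\setminus\sigma^t$ is in $\Dc^t$, and likewise every finite subset of $H$ is in the initial family that $\Dc^0$ refines. By Lemma~\ref{lem-settled}(iii), $Z\oplus H$ is tame.

Finally, let $W_e^{Z,H}$ be an unbounded set of $m$-guesses, where $m$ is standard. Choose $t\geq m$ with $b_t>e$. Alternative (ii) of Lemma~\ref{lem-cross} is false for $(\sigma^t,\Dc^t)$ and $e$, so $\lambda(\sigma^t,e)$ is standard. Hence a guess in $W_e^{Z,H}$ fails at a standard level.
\end{proof}

\subsection{Ramsey's theorem for pairs}
We can now run Seetapun's argument with good reservoirs.

\begin{proposition}\label{prop-rt}
Let $Z$ be good and let $f\colon[M]^2\to2$ be $Z$-computable. Then there is an infinite homogeneous set $H$ such that $Z\oplus H$ is good.
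\end{proposition}

Call a set \emph{$i$-homogeneous} if $f$ gives all its pairs color $i$. A \emph{condition} is now a tuple $(\sigma_0,\sigma_1,X,Y)$ such that:
\begin{itemize}
\item $Y$ is good and computes $Z$, and $X$ is infinite and $Y$-computable;
\item for $i<2$, the set $\sigma_i$ is finite, $\sigma_i<X$, and $\sigma_i\cup\{y\}$ is $i$-homogeneous for every $y\in X$.
\end{itemize}
A condition $(\tau_0,\tau_1,X',Y')$ \emph{extends} it if $X'\subseteq X$ and, for $i<2$, $\sigma_i\sqsubseteq\tau_i\subseteq\sigma_i\cup X$. Let $\Hc_i(X)$ be the collection of finite $i$-homogeneous subsets of $X$. Ranks are still computed relative to $Z$.

\begin{lemma}\label{lem-seetapun}
For every $b$, every condition has an extension $(\tau_0,\tau_1,X',Y')$ such that $\tau_i$ is $b$-settled on $\Hc_i(X')$ for some $i<2$.
\end{lemma}

\begin{proof}
Let $(\sigma_0,\sigma_1,X,Y)$ be the condition. We enumerate a tree in stages, computably in $Y$. Each node has a label $(\tau_0,\beta_0,\tau_1,\beta_1)$, where $\tau_i$ is $i$-homogeneous and $\beta_i=r_b(\tau_i,s_i)$ for some $s_i$. At the root, $\tau_i=\sigma_i$ and $\beta_i=r_b(\sigma_i,0)$.

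An \emph{$i$-step at stage $s$} for a node is a possibly empty set $\rho\subseteq X\cap[0,s]$ such that $\tau_i<\rho$, the set $\tau_i\cup\rho$ is $i$-homogeneous, and $r_b(\tau_i\cup\rho,s)<\beta_i$. It is then an $i$-step at all later stages. At stage $s$, a current leaf \emph{splits} if for every partition $(D_0,D_1)$ of $X\cap[0,s]$ there is an $i$ such that $D_i$ contains an $i$-step at stage $s$. In that case it receives one child for each $i$ and each $i$-step $\rho$ at stage $s$. The child's label is obtained by replacing $(\tau_i,\beta_i)$ with $(\tau_i\cup\rho,r_b(\tau_i\cup\rho,s))$. By $\isig_1$, the tree is finite at each stage.

The \emph{weight} of a node is $\beta_0\mathbin{\#}\beta_1$. A child has smaller weight than its parent. So the natural sum of $\bw^{\text{weight}}$ over the leaves never increases, and it decreases whenever a leaf splits. Since $Y$ is tame, no leaf splits after some stage $s^*$.

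By $\bsig_2$, there is a partition $(B_0,B_1)$ of $X\cap[0,s^*]$ such that
\[
X^*=\{y\in X:y>s^*\text{ and }f(x,y)=i\text{ for all }i<2\text{ and }x\in B_i\}
\]
is infinite. Among the nodes with $\tau_i\setminus\sigma_i\subseteq B_i$ for both $i$, choose one of least weight, and let $(\tau_0,\beta_0,\tau_1,\beta_1)$ be its label. This node is a leaf. Indeed, if it had split, then the restriction of $(B_0,B_1)$ would have provided a child of the same kind.

Let $\Ec_i$ be the collection of finite subsets of $X^*$ that contain no $i$-step for this leaf at any stage. These are families relative to $Y$, and they cover $X^*$ because the leaf never splits. Proposition~\ref{prop-rwkl}, applied to $Y$, gives an $i<2$ and an infinite $X'\subseteq X^*$ such that $Y'=Y\oplus X'$ is good and every finite subset of $X'$ is in $\Ec_i$.

Then $(\tau_0,\tau_1,X',Y')$ is an extension of the given condition. If $\rho\in\Hc_i(X')$, then $\tau_i\cup\rho$ is $i$-homogeneous but $\rho$ is never an $i$-step. So $r_b(\tau_i\cup\rho,s)\geq\beta_i$ for all $s$, and Lemma~\ref{lem-settled}(i) applies.
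\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rt}]
Start with $(\emptyset,\emptyset,M,Z)$. At step $t\in\omega$, apply Lemma~\ref{lem-seetapun} with $b_t^*$ to obtain $(\sigma_0^t,\sigma_1^t,X^t,Y^t)$. Fix an $i$ that the lemma provides for infinitely many $t$, and consider only those $t$. Let $H=\bigcup_t\sigma_i^t$. The collection $\Hc_i(X^t)$ contains all singletons from $X^t$ and all finite subsets of $H\setminus\sigma_i^t$. By Lemma~\ref{lem-settled}, $H$ is infinite and $Z\oplus H$ is tame. Clearly $H$ is $i$-homogeneous.

Let $W_e^{Z,H}$ be an unbounded set of $m$-guesses, where $m$ is standard, and choose $t$ with $b_t>e$. Consider the set of $m$-guesses that belong to $W_e^{Z,\sigma_i^t\cup\rho}$ for some $\rho\in\Hc_i(X^t)$. It is $Y^t$-r.e., and it is unbounded because it includes $W_e^{Z,H}$. Since $Y^t$ is good, one of its members fails at a standard level. By $(\star)$, $\lambda(\sigma_i^t,e)$ is standard. So a guess in $W_e^{Z,H}$ fails at a standard level.
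\end{proof}

\subsection{Trees of positive measure}
For trees of positive measure we can obtain complete solutions. A counting argument replaces the crossing of partitions.

\begin{proposition}\label{prop-wwkl}
Let $Z$ be good and let $T$ be a $Z$-computable binary tree of positive measure. Then $T$ has a path $H$ such that $Z\oplus H$ is good.
\end{proposition}

\begin{proof}
Identify a string $\tau$ with the set $\{2j+\tau(j):j<|\tau|\}$, and treat paths likewise. Extension of strings then becomes $\sqsubseteq$. A \emph{condition} is a pair $(\sigma,S)$, where $S\subseteq T$ is a $Z$-computable tree of positive measure whose strings are all comparable with $\sigma$. A string is \emph{extendible} if it has extensions in $S$ of every greater length. If $\mu(S^s)\geq\delta$ for all $s$, then by $\isig_1$ the extendible strings of each length form a finite set of measure at least $\delta$. We say that the condition is \emph{$b$-settled} if $\sigma$ is $b$-settled on the sets $\tau\setminus\sigma$ with $\tau\sqsupseteq\sigma$ extendible.

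First we show that $(\sigma,S)$ has a $b$-settled extension $(\sigma',S')$ with $|\sigma'|>b$. Let $\delta>0$ be a lower bound for the measure of $S$. Let $\beta_s$ be the largest ordinal such that the strings $\tau\in S^s$ with $r_b(\tau,s)\geq\beta_s$ have measure at least $\delta/2$. This sequence is non-increasing, so it equals some $\beta$ from a stage $s_0>b+|\sigma|$ on. The strings $\tau\in S^{s_0}$ with $r_b(\tau,s_0)>\beta$ have measure $\delta/2-\eta$ for some rational $\eta>0$. So for each $s\geq s_0$, the strings $\tau\in S^s$ with $r_b(\tau,s)\geq\beta$ and $r_b(\tau\restriction s_0,s_0)=\beta$ have measure at least $\eta$. By $\bsig_1$, there is a $\sigma'\in S^{s_0}$ with $r_b(\sigma',s_0)=\beta$ such that the tree
\[
S'=\{\tau\in S:\tau\text{ is comparable with }\sigma'\text{ and }r_b(\tau,|\tau|)\geq\beta\}
\]
has measure at least $\eta2^{-s_0}$ at every level. By Lemma~\ref{lem-settled}(i), $(\sigma',S')$ is $b$-settled.

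Next, let $(\sigma,S)$ be $b^*$-settled and let $m$ be standard. By $\isig_1$, we may choose $\delta$ and $s_1\geq|\sigma|$ so that $\delta\leq\mu(S^s)<2\delta$ for all $s\geq s_1$. Let $S_{x,d}$ be the tree of those $\tau\in S$ such that, for every $e<b$ with $\lambda(\sigma,e)\geq d$, the set $W_{e,|\tau|}^{Z,\tau}$ contains no $m$-guess $(R,F)$ with $\min R>x$. We claim that, for some $x$ and some standard $d$, this tree has measure at least $\delta/2$ at every level.

Suppose not. As in Lemma~\ref{lem-cross}, there is a nonstandard $d$ such that for every $x$ we can find an $s\geq s_1$ with $\mu(S_{x,d}^s)<\delta/2$. For each $\tau\in S^s\setminus S_{x,d}$, choose the least guess $(R_\tau,F_\tau)$ that excludes it. Let $R_x$ be the union of the $R_\tau$. Let $F_x$ be the set of $(n,v)$ such that the strings $\tau$ with $(n,v)\in F_\tau$ have measure at least $\delta/2$. Since $\mu(S^s)<2\delta$, the pair $(R_x,F_x)$ is a $4m$-guess. As $Z$ is good, some $(R_x,F_x)$ fails at a standard level $n$, with a witness $v$. The extendible strings of the corresponding length $s$ have measure at least $\delta$. So one of them, $\tau$, lies outside $S_{x,d}$ and has $(n,v)\notin F_\tau$. Then $(R_\tau,F_\tau)$ fails at level $n<d$, contradicting $(\star)$. This proves the claim.

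At step $t\in\omega$, pass to a $b_t^*$-settled extension with a string of length above $b_t$. Then replace its tree by the tree $S_{x,d}$ that the claim gives for $b_t$ and $m=t$. The union $H$ of the strings is an amenable path through $T$, and its finite initial segments are extendible in all the trees. So $Z\oplus H$ is tame by Lemma~\ref{lem-settled}(iii). If $W_e^{Z,H}$ is an unbounded set of $m$-guesses with $m$ standard, then at a step with $t\geq m$ and $b_t>e$ we must have had $\lambda(\sigma,e)<d$, with $d$ standard. Hence $Z\oplus H$ is good.
\end{proof}

\section{The strength of $k$-branching partial solutions}\label{sec-nonimp}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We build good sets $Z_j$ and countable sets $M_0\subseteq M_1\subseteq\cdots\subseteq M$, for $j\in\omega$. We require that $Z_0=G$, that $c\in M_0$, and that $M_j$ is the universe of an elementary substructure of $(M,Z_0,\dots,Z_j)$. Each $Z_{j+1}$ is $Z_j\oplus H_j$, where $H_j$ solves a $Z_j$-computable instance of $\rt^2_2$ or $\wwkl$ and is given by Proposition~\ref{prop-rt} or Proposition~\ref{prop-wwkl}. Only countably many instances are $\Delta^0_1$ in some $Z_j$ with parameters from $\bigcup_jM_j$. By dovetailing, we arrange that each of them is eventually solved.

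Let $M^*=\bigcup_jM_j$. Then $(M^*,Z_j\cap M^*)\prec(M,Z_j)$ for every $j$. Let $\Sc$ consist of the subsets of $M^*$ that are $\Delta^0_1$ in some $(M^*,Z_j\cap M^*)$. These structures satisfy $\isig_1$, so $(M^*,\Sc)\vDash\rca$. By elementarity, every instance of $\rt^2_2$ or $\wwkl$ in $\Sc$ is the restriction of one of the instances that we solved, and the restriction of its solution is a solution in $\Sc$.

Let $k\in M^*$ be nonstandard, and let $d\in M^*$ be largest with $d!\leq k$. Then $d$ is nonstandard. By Lemma~\ref{lem-hard}, each $(M,Z_j)$ satisfies the statement that the sets $C^d_a$ cover all numbers and that none of them has an infinite $Z_j$-computable subset. This statement is first-order, so it also holds in $(M^*,Z_j\cap M^*)$. Thus $\prt_{d!}$ fails in $(M^*,\Sc)$, and so does $\prt_k$. This proves (iii)$\to$(i). The other implications were noted after the statement of the theorem.
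\end{proof}

\begin{corollary}\label{cor-question}
$\rca+\rt^2_2+\wwkl$ proves neither $\forall k\,\rwkl_k$ nor $\prt$, even when all true first-order sentences are added. In particular, $\rca\nvdash\srt^2_2\to\forall k\,\rwkl_k$.
\end{corollary}

\begin{corollary}\label{cor-both}
There is a model of $\rca+\rt^2_2+\wwkl$ in which both $\wkl$ and $\isig_2$ fail.
\end{corollary}

\begin{proof}
The model of Theorem~\ref{thm-main} satisfies $\bsig_2$ and refutes $\prt$. By Theorem~\ref{thm-known} and Proposition~\ref{prop-upper}, either $\wkl$ or $\isig_2$ would imply $\prt$ in this model.
\end{proof}

\begin{corollary}\label{cor-between}
Over $\rca$, the principle $\prt$ is strictly between $\bsig_2$ and $\isig_2$, and it is $\Pi^1_1$-conservative over $\bsig_2$. Both $\prt$ and $\forall k\,\rwkl_k$ are incomparable with $\rt^2_2$.
\end{corollary}

\begin{proof}
We have $\isig_2\to\prt\to\bsig_2$, and the second implication is strict by Corollary~\ref{cor-question}. Both $\prt$ and $\forall k\,\rwkl_k$ follow from $\wkl+\bsig_2$. By H\'ajek~\cite{Hajek}, this theory is $\Pi^1_1$-conservative over $\bsig_2$, so it does not prove $\isig_2$. There is an $\omega$-model of $\wkl$ in which $\rt^2_2$ fails~\cite{Hirst}, so neither principle implies $\rt^2_2$. The converse non-implications are Corollary~\ref{cor-question}.
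\end{proof}

\section{Summary and open questions}

We have shown that $\rt^2_2$ provides partial paths through $k$-branching trees for each fixed $k$ and, in some models, for no other $k$. The obstacle is already present in covers by $\Pi^0_1$ sets.

Our separation is one of provability over $\rca$. It cannot be witnessed by an $\omega$-model, because there $\rwkl_2$ implies every $\rwkl_k$. The failure of $\isig_2$ is essential to our instance, so we do not know the answer to the following.

\begin{question}
Does $\rca+\isig_2+\rt^2_2\vdash\forall k\,\rwkl_k$?
\end{question}

Our method also does not settle the corresponding questions about a single application of $\rwkl_2$. With a fixed standard number of colors, the number of parts in Lemma~\ref{lem-cross} eventually exceeds the number of colors. The second half of the next question is due to Patey~\cite{PateyOpen}.

\begin{question}
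Is $\rwkl_3$ computably reducible to $\rwkl_2$? Is there a recursive instance of $\rwkl_2$ each of whose solutions computes a solution to every recursive instance?
\end{question}

\begin{thebibliography}{99}

\bibitem{BPS} L.~Bienvenu, L.~Patey, and P.~Shafer. On the logical strengths of partial solutions to mathematical problems. \emph{Trans. London Math. Soc.}, 4:30--71, 2017. arXiv:1411.5874.

\bibitem{CSY14} C.~T. Chong, T.~A. Slaman, and Y.~Yang. The metamathematics of stable Ramsey's theorem for pairs. \emph{J. Amer. Math. Soc.}, 27:863--892, 2014.

\bibitem{CSY17} C.~T. Chong, T.~A. Slaman, and Y.~Yang. The inductive strength of Ramsey's theorem for pairs. \emph{Adv. Math.}, 308:121--141, 2017.

\bibitem{CGM} J.~Corduan, M.~J. Groszek, and J.~R. Mileti. Reverse mathematics and Ramsey's property for trees. \emph{J. Symbolic Logic}, 75:945--954, 2010.

\bibitem{Flood} S.~Flood. Reverse mathematics and a Ramsey-type K\"onig's lemma. \emph{J. Symbolic Logic}, 77:1272--1280, 2012.

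\bibitem{Hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, pages 185--196. Oxford University Press, 1993.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1998.

\bibitem{Hirst} J.~L. Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{Hwang} Hwang. $\Pi^1_1$-conservation of Ramsey's theorem for pairs over $\mathsf{B}\Sigma^0_2$. Preprint, 2026. As reported in L.~Patey, The first-order part of the Ordered Variable Word theorem, arXiv:2610.27643.

\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey, and K.~Yokoyama. Conservation of Ramsey's theorem for pairs and well-foundedness. arXiv:2402.11616, 2024.

\bibitem{Liu12} J.~Liu. $\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$. \emph{J. Symbolic Logic}, 77:609--620, 2012.

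\bibitem{Liu15} L.~Liu. Cone avoiding closed sets. \emph{Trans. Amer. Math. Soc.}, 367:1609--1630, 2015.

\bibitem{PateyOpen} L.~Patey. Open questions about Ramsey-type statements in reverse mathematics. \emph{Bull. Symbolic Logic}, 22:151--169, 2016. arXiv:1506.04780.

\bibitem{PY} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.}, 330:1034--1070, 2018.

\bibitem{SS} D.~Seetapun and T.~A. Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic}, 36:570--582, 1995.

\bibitem{Simpson} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.

\end{thebibliography}

\end{document}
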